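\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal P}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}

\title[Finitely proper forcing at every regular cardinal]{The finitely proper forcing axiom at every regular cardinal, with $2^\lambda$ large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asper\'o and Mota showed that the forcing axiom for finitely proper posets of size $\aleph_1$ is compatible with a large continuum. We extend their theorem from $\omega$ to every regular $\lambda=\lambda^{<\lambda}$. The posets may have any size, and we meet $\mu$ dense sets, with $2^\lambda=\kappa$, whenever $\kappa^\mu=\kappa$. For uncountable $\lambda$ the notion of generic condition has to be strengthened, and we show that the axiom is false otherwise.
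\end{abstract}

\maketitle

\section{Introduction}

For a class $\Gamma$ of posets, $\FA_\mu(\Gamma)$ says that any $\mu$ dense subsets of a member of $\Gamma$ are met by a filter. Solovay and Tennenbaum \cite{ST} obtained this axiom for c.c.c.\ posets with the continuum as large as desired. Their theorem has been extended in two directions.

In one direction, finite conditions are kept and the chain condition is relaxed. Asper\'o and Mota \cite{AM} call a poset \emph{finitely proper} if any condition common to finitely many countable elementary submodels has an extension generic for all of them. From CH and $\kappa^{\aleph_1}=2^{<\kappa}=\kappa$ they build a proper $\aleph_2$--c.c.\ poset forcing $2^{\aleph_0}=\kappa$ and $\mathrm{PFA}^{\mathrm{fin}}(\omega_1)$, that is, $\FA_{\aleph_1}$ for finitely proper posets of size $\aleph_1$. In \cite{AM2} they handle the $\aleph_{1.5}$--c.c.\ posets, which may have any size, and Asper\'o and Tananimit \cite{AT} note that only stratified families of models need be considered. These two papers assume CH, that $\kappa$ is regular, that $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$, and a diamond principle at $\kappa$.

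In the other direction, $\omega$ is replaced by an uncountable $\lambda$. The generalized Martin's Axioms of Baumgartner \cite{B} and Shelah \cite{Sh1} apply to ${<}\lambda$--closed posets with strong forms of the $\lambda^+$--c.c. Miyamoto has raised the problem of finding axioms of Asper\'o--Mota type in this setting (see \cite{AK}). The closest result we know is that of Asper\'o, Cox, Karagila and Wei\ss\ \cite{ACKW}, who treat strongly proper posets with suitable greatest lower bounds, also with $2^\lambda$ large.

Here we prove the theorem of Asper\'o and Mota at every $\lambda$. Throughout, $\lambda$ is an infinite regular cardinal with $\lambda^{<\lambda}=\lambda$. A poset is a preorder with a weakest element. A \emph{model} is an $N\prec H(\theta)$, for a large regular $\theta$, such that $|N|=\lambda$, $\lambda+1\subseteq N$ and ${}^{<\lambda}N\subseteq N$. Its \emph{height} is $\delta_N=N\cap\lambda^+$, an ordinal of cofinality $\lambda$. Following \cite{AT}, a family of models is \emph{stratified} if $\otp(M\cap\lambda^{++})<\delta_N$ for all members $M,N$ with $\delta_M<\delta_N$.

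\begin{definition}
Let $N$ be a model, $Q\in N$ a poset and $q\in Q$. Players I and II alternately choose conditions
\[q\geq r_0\geq s_0\geq r_1\geq s_1\geq\cdots\]
for $\omega$ rounds. Along with $s_n$, player II chooses a \emph{label} $X_n\in N$ with $(s_0,\dots,s_n)\in X_n$. A sequence $(x_n)_{n<\omega}$ \emph{follows the labels} if it is decreasing in $Q$ and $(x_0,\dots,x_n)\in X_n$ for all $n$. Player II wins if, for each such sequence of members of $Q\cap N$, the set $\{s_n,x_n:n<\omega\}$ has a lower bound. We call $q$ \emph{firm over $N$} if II has a winning strategy.

A \emph{master condition for $N$} is an $(N,Q)$--generic condition if $\lambda=\omega$, and a condition firm over $N$ if $\lambda>\omega$.
\end{definition}

\begin{definition}\label{class}
$\Gamma_\lambda$ is the class of ${<}\lambda$--closed posets $Q$ for which there are a regular $\theta$, with the power set of $Q$ in $H(\theta)$, and $z\in H(\theta)$ such that the following holds. If $\mathcal N$ is a stratified family of fewer than $\lambda$ models $N\prec H(\theta)$ containing $Q$ and $z$, and $x\in Q$ belongs to a member of $\mathcal N$ of least height, then some extension of $x$ is a master condition for every $N\in\mathcal N$.
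\end{definition}

Thus $\Gamma_\omega$ is the class of \cite{AT}. It contains every $\aleph_{1.5}$--c.c.\ poset, and in particular every finitely proper poset of size $\aleph_1$. Our main theorem is this.

\begin{theorem}\label{main}
Suppose $\lambda=\lambda^{<\lambda}$ is regular, $2^\lambda=\lambda^+$ and $\kappa^{\lambda^+}=\kappa$. Then there is a proper, ${<}\lambda$--closed, $\lambda^{++}$--c.c.\ poset which preserves all cofinalities and forces
\begin{enumerate}
\item $2^\lambda=\kappa$, and
\item $\FA_\mu(\Gamma_\lambda)$ for every $\mu$ such that $\kappa^\mu=\kappa$.
\end{enumerate}
\end{theorem}

The case $\lambda=\omega$ contains the consistency theorems of \cite{AM,AM2,AT}, with $\kappa$ allowed to be singular and with no diamond. For $\lambda>\omega$ we will see that the axiom covers both the $\lambda$--linked and, for $\lambda^+$ dense sets, the strongly proper posets, provided they are ${<}\lambda$--closed and well-met. (A poset is \emph{well-met} if any two compatible conditions have a greatest lower bound.) In fact, for $\lambda>\omega$ and $\lambda^+$ dense sets, master conditions are needed for only one model at a time (Proposition \ref{single}).

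One would prefer to use ordinary generic conditions at every $\lambda$. This is impossible.

\begin{theorem}\label{false}
Suppose $\lambda=\lambda^{<\lambda}$ is regular and uncountable. There is a ${<}\lambda$--closed well-met poset $Q$ of size $\lambda^+$ which satisfies Definition \ref{class} with ``generic'' in place of ``master'', even for families that are not stratified, and such that $\FA_{\lambda^+}(\{Q\})$ fails.
\end{theorem}

Two questions are left aside. We do not know whether $\FA_\mu(\Gamma_\lambda)$ implies Shelah's axiom from \cite{Sh1}. Nor do we obtain a large continuum together with the forcing axiom for \emph{all} proper posets of size $\aleph_1$. Asper\'o and Golshani \cite{AG} state such a result, under GCH and for regular $\kappa$; we make no use of it.

Iterations with marked side conditions come from \cite{AM}. We replace the symmetric systems used there by a weaker requirement, phrased in terms of eventually different functions. The game defining firmness is modelled on Shelah's proof of the chain condition in \cite{Sh1}. To handle large posets without a diamond, we enumerate the statements to be made true and not the posets, an idea familiar from work on generic absoluteness such as \cite{SV}. This works because every tail of our iteration is itself a legitimate iterand.

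Section \ref{spaced} collects the facts we need on master conditions and side conditions. Section \ref{iterations} develops the iteration theory, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{applications} contains applications and the proof of Theorem \ref{false}. We often use the standard fact that $p$ is $(N,P)$--generic if and only if it forces $N[\dot G]\cap V=N$, if and only if it forces that $N[\dot G]$ and $N$ have the same ordinals.

\section{Master conditions and spaced systems}\label{spaced}

Any extension of a master condition is a master condition. By the next lemma, master conditions are always generic.

\begin{lemma}\label{firm}
Let $\lambda>\omega$, let $Q$ be ${<}\lambda$--closed, and let $N$ be a model containing $Q$.
\begin{enumerate}
\item If $q$ is firm over $N$, then $q$ is $(N,Q)$--generic.
\item Suppose $Q$ is well-met. Suppose that for densely many $s\leq q$ there is $X\in N$ such that $s\in X\subseteq Q$ and every member of $X\cap N$ is compatible with $s$. Then $q$ is firm over $N$.
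\item Let $\chi$ be large, and let $M\prec H(\chi)$ be closed under countable sequences, with $N\cup\{N\}\subseteq M$. Let $N'\supseteq N$ be a model containing $Q\cap M$, with $N'\cap Q\cap M=N\cap Q$. If $q\in Q\cap M$ is firm over $N$ in $Q$, then it is firm over $N'$ in $Q\cap M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D\in N$ be dense and open, and let $r\leq q$. Consider a play by a winning strategy in which $r_0\leq r$ and $r_0\in D$. The sequence of labels is in $N$, and $(s_n)_n$ follows it. By elementarity some $(x_n)_n\in N$ follows it and has $x_0\in D$. Then $x_0\in D\cap N$ is compatible with $r$.

(2) Player II chooses $s_n\leq r_n$ and $X$ as in the hypothesis and plays the label $Q^n\times X$. If a sequence $(x_n)_n$ of members of $N$ follows the labels, then the meets $s_n\wedge x_n$ exist and decrease, so they have a lower bound.

(3) Take a winning strategy in $M$. It answers moves in $Q\cap M$ by moves in $Q\cap M$, and its labels are in $N'$. The required lower bounds can be found in $M$ by closure and elementarity.
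\end{proof}

The following argument is from \cite{AM2}.

\begin{lemma}\label{cc}
Suppose that whenever $N,N'\prec H(\theta)$ are models of equal height containing $Q$ and a fixed parameter $z$, every member of $Q\cap N$ has an $(N',Q)$--generic extension. Then $Q$ has the $\lambda^{++}$--c.c. In particular, all members of $\Gamma_\lambda$ have the $\lambda^{++}$--c.c.
\end{lemma}

\begin{proof}
Let $A$ be a maximal antichain with $|A|\geq\lambda^{++}$. For $x\in A$ choose a model $N_x$ containing $Q,z,A,x$. There are $x,y\in A$ with $\delta_{N_x}=\delta_{N_y}$ and $x\notin N_y$. No extension of $x$ is compatible with a member of $A\cap N_y$, a contradiction.
\end{proof}

From here to the end of Section \ref{iterations}, assume $\kappa^{\lambda^+}=\kappa$, put $\Lambda=\kappa+1$, and fix functions
\[f_\beta:\lambda^+\to\lambda\qquad(\beta<\Lambda)\]
any two of which agree only on a bounded set. Note that $\cf(\kappa)\geq\lambda^{++}$.

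\begin{definition}
A \emph{node} is a set $a\subseteq\Lambda$ of size $\lambda$ such that $\delta_a=a\cap\lambda^+$ is an ordinal, called the height of $a$. Let $\gamma_a<\lambda^+$ be the least $\gamma\geq\otp(a)$ such that $\beta\mapsto f_\beta(\xi)$ is injective on $a$ for all $\xi\geq\gamma$. A \emph{spaced system} is a set of fewer than $\lambda$ nodes in which $\delta_b<\delta_a$ implies $\gamma_b<\delta_a$.
\end{definition}

\begin{lemma}\label{reflect}
Let $N$ be a model containing $\langle f_\beta:\beta<\Lambda\rangle$. Let $\Delta$ be a spaced system with $N\cap\Lambda\in\Delta$, and let $S\in[\Lambda]^{<\lambda}$. Then there is a set $Z\in N$ of pairs, with $(\Delta,S)\in Z$, such that for every $(\Delta',S')\in Z\cap N$:
\begin{enumerate}
\item $\Delta\cup\Delta'$ is a spaced system;
\item $S\cap N\subseteq S'$;
\item $S'\setminus S$ is disjoint from every $b\in\Delta$ with $\delta_b<\delta_N$.
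\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta^-=\{b\in\Delta:\delta_b<\delta_N\}$, and fix $\gamma<\delta_N$ above $\gamma_b$ for all $b\in\Delta^-$. Put
\begin{gather*}
T=\{(\delta_b,\gamma_b):b\in\Delta^-\},\qquad R=S\cap N,\qquad I=\{f_\beta(\gamma):\beta\in S\},\\
L=\{\beta\in N\cap\textstyle\bigcup\Delta^-:f_\beta(\gamma)\in I\}.
\end{gather*}
Each $b\in\Delta^-$ contributes at most $|I|$ points to $L$. So all four sets are subsets of $N$ of size less than $\lambda$, and they belong to $N$. Let $Z$ consist of all pairs $(\Delta',S')$ such that $\Delta'$ is a spaced system, $S'\in[\Lambda]^{<\lambda}$, and
\[T\subseteq\{(\delta_c,\gamma_c):c\in\Delta'\},\quad S'\cap L\subseteq R\subseteq S',\quad \{f_\beta(\gamma):\beta\in S'\}\subseteq I.\]
Then $Z\in N$ and $(\Delta,S)\in Z$.

Let $(\Delta',S')\in Z\cap N$. Since $S'\subseteq N$, clauses (2) and (3) are immediate. For (1), take $b\in\Delta$ and $c\in\Delta'$. If $b\in\Delta^-$, then some node of $\Delta'$ has the same $\delta$ and $\gamma$ as $b$, so $\{b,c\}$ is spaced. Otherwise $\delta_c\leq\gamma_c<\delta_N\leq\delta_b$, because $c\in N$.
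\end{proof}

\section{Forcing iterations with spaced systems as side conditions}\label{iterations}

We define posets $\PP_\alpha$, for $\alpha$ up to some length at most $\Lambda$, from a sequence of iterands. The iterand at $\beta$ consists of
\begin{itemize}
\item a $\PP_\beta$--name $\dot Q_\beta$ for a ${<}\lambda$--closed poset on a subset of $\kappa$, with weakest element $0$;
\item a set $E_\beta$ of nodes;
\item for each $a\in E_\beta$, a $\PP_\beta$--name $\dot K^\beta_a$ for a downward closed subset of $\dot Q_\beta$.
\end{itemize}

A condition in $\PP_\alpha$ is a pair $p=(F_p,w_p)$ with the following properties.
\begin{enumerate}
\item[(P1)] $w_p$ is a function on a spaced system $\Delta_p$, and $w_p(a)$ is an initial segment of $a\cap\alpha$. We set $w_p(a)=\emptyset$ for $a\notin\Delta_p$.
\item[(P2)] $F_p$ is a function on a set $\supp(p)\in[\alpha]^{<\lambda}$, and $F_p(\beta)$ is a nice $\PP_\beta$--name for an ordinal below $\kappa$.
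\item[(P3)] For $\beta<\alpha$, the restriction $p|_\beta=(F_p\res\beta,\langle w_p(a)\cap\beta:a\in\Delta_p\rangle)$ is in $\PP_\beta$.
\item[(P4)] If $\beta\in\supp(p)$, then $p|_\beta$ forces $F_p(\beta)\in\dot Q_\beta$. It also forces $F_p(\beta)\in\dot K^\beta_a$ whenever $a$ is \emph{active at $\beta$ in $p$}, meaning that $a\in E_\beta$ and $\beta\in w_p(a)$.
\end{enumerate}
We put $q\leq p$ if $\Delta_p\subseteq\Delta_q$, $w_p(a)\subseteq w_q(a)$ for all $a$, $\supp(p)\subseteq\supp(q)$, and $q|_\beta\Vdash F_q(\beta)\leq F_p(\beta)$ for all $\beta\in\supp(p)$.

A node $a$ is \emph{full at $\beta$ in $p$} if $a\in\Delta_p$ and $a\cap\beta\subseteq w_p(a)$. A node active at $\beta$ is full at $\beta$.

\begin{definition}
The iterand at $\beta$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] There are $z_\beta$ and $\theta_\beta$ with this property. Let $\theta\geq\theta_\beta$, let $N\prec H(\theta)$ be a model containing $z_\beta$, and let $a=N\cap\Lambda$. Then $a\in E_\beta$, and every $p\in\PP_\beta$ in which $a$ is full at $\beta$ forces that all members of $\dot K^\beta_a$ are master conditions for $N[\dot G_\beta]$.
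\item[(A2)] Let $p\in\PP_\beta$, let $\mathcal B\subseteq E_\beta$ consist of nodes full at $\beta$ in $p$, and let $a\in\mathcal B$ have least height. Then $p$ forces that every member of $\dot Q_\beta\cap a$ has an extension in $\bigcap_{b\in\mathcal B}\dot K^\beta_b$.
\end{enumerate}
\end{definition}

All iterands will be admissible. A model $N\prec H(\theta)$ is \emph{suitable} if it contains $\langle f_\beta:\beta<\Lambda\rangle$, the iteration built so far, and the sequence of witnesses $(z_\beta,\theta_\beta)$, and $\theta$ is sufficiently large relative to these. Then (A1) applies to $N$ at every coordinate $\beta\in N$.

\subsection{General facts}

\begin{lemma}\label{closed}
Let $\sigma\leq\alpha$, and let $(v_i)_i$ be a nonempty decreasing sequence in $\PP_\alpha$ of length less than $\lambda$. If $r\in\PP_\sigma$ extends every $v_i|_\sigma$, then $(v_i)_i$ has a lower bound $t$ with $t|_\sigma=r$. Consequently $\PP_\sigma$ is a complete suborder of $\PP_\alpha$, and $\PP_\alpha$ is ${<}\lambda$--closed.
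\end{lemma}

\begin{proof}
Let $\Delta_t=\Delta_r$, $w_t(a)=w_r(a)\cup\bigcup_iw_{v_i}(a)$ and $F_t\res\sigma=F_r$. By recursion on $\beta\in\bigcup_i\supp(v_i)\setminus\sigma$, let $F_t(\beta)$ be forced by $t|_\beta$ to be a lower bound of those $F_{v_i}(\beta)$ that are defined. A node active at such a $\beta$ in $t$ is active in some $v_i$ with $\beta\in\supp(v_i)$, so (P4) holds. For closure take $\sigma=0$, and note that an increasing union of fewer than $\lambda$ spaced systems is spaced.
\end{proof}

Thus no new sequences of ordinals of length less than $\lambda$ are added. In particular, if $N$ is suitable and $\sigma\in N$, then $N[G_\sigma]$ is a model in $V[G_\sigma]$. We write $\PP_\alpha/G_\sigma$ for $\{p\in\PP_\alpha:p|_\sigma\in G_\sigma\}$.

For a suitable $N$ and $\alpha\in N$, consider the statement
\begin{enumerate}
\item[$(*)_\alpha$] every $p\in\PP_\alpha$ in which $N\cap\Lambda$ is full at $\alpha$ is $(N,\PP_\alpha)$--generic.
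\end{enumerate}
We will prove it by induction, using the following amalgamation lemma.

\begin{lemma}\label{amalg}
Let $N$ be suitable, $a=N\cap\Lambda$ and $\sigma\leq\alpha\in N$. Assume $(*)_\beta$ for all $\beta\in N\cap\alpha$. Let $(u_i)_i$ and $(v_i)_i$ be nonempty decreasing sequences in $\PP_\alpha$ of length less than $\lambda$, such that each $u_i$ is in $N$ and $a$ is full at $\alpha$ in each $v_i$. Let $r\in\PP_\sigma$ extend all their restrictions to $\sigma$. Put
\[A=\bigcup_i\supp(u_i)\setminus\sigma,\qquad B=\bigcup_i\supp(v_i)\setminus\sigma,\]
and suppose that:
\begin{enumerate}
\item[(a)] $B\cap N\subseteq A$;
\item[(b)] $A\setminus B$ is disjoint from $w_{v_i}(b)$ whenever $\delta_b<\delta_N$;
\item[(c)] if $\beta\in A\cap B$, then every condition of $\PP_\beta$ extending $r$ and all $u_i|_\beta$ and $v_i|_\beta$ forces that those $F_{u_i}(\beta)$ and $F_{v_i}(\beta)$ that are defined have a common lower bound.
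\end{enumerate}
Then the $u_i$ and $v_i$ have a common extension $t$ with $t|_\sigma=r$.
\end{lemma}

\begin{proof}
Let $\Delta_t=\Delta_r$, $w_t(b)=w_r(b)\cup\bigcup_iw_{u_i}(b)\cup\bigcup_iw_{v_i}(b)$ and $F_t\res\sigma=F_r$. We choose $F_t(\beta)$ for $\beta\in A\cup B$ by recursion, maintaining that $t|_\beta$ is a condition extending all $u_i|_\beta$ and $v_i|_\beta$.

If $\beta\in A\cap B$, take a name for a lower bound given by (c). It satisfies (P4), since the sets $\dot K^\beta_b$ are downward closed.

If $\beta\in B\setminus A$, then $\beta\notin N$ by (a). The nodes of each $u_i$ are subsets of $N$, so none of them contains $\beta$. A name for a lower bound of the $F_{v_i}(\beta)$ will therefore do.

If $\beta\in A\setminus B$, then $\beta\in N$. The $F_{u_i}(\beta)$ are forced to have a lower bound $x\in N[\dot G_\beta]$, and $x\in a$ by $(*)_\beta$. Let $\mathcal B$ be the set of nodes active at $\beta$ in some $v_i$. These nodes are full at $\beta$ in $t|_\beta$. The node $a$ is one of them, and it has least height by (b). By (A2) we may let $F_t(\beta)$ name an extension of $x$ in $\bigcap_{b\in\mathcal B}\dot K^\beta_b$.
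\end{proof}

\begin{lemma}\label{master}
Let $N$ be suitable, $a=N\cap\Lambda$ and $\alpha\in N$.
\begin{enumerate}
\item $(*)_\alpha$ holds.
\item Let $\sigma\in N$, $\sigma\leq\alpha$, and let $G_\sigma$ be $\PP_\sigma$--generic. Every $q\in\PP_\alpha/G_\sigma$ in which $a$ is full at $\alpha$ is a master condition for $N[G_\sigma]$ in $\PP_\alpha/G_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\alpha\in N$. For $q\in\PP_\alpha$ with $a\in\Delta_q$, apply Lemma \ref{reflect} to $(\Delta_q,\supp(q))$ to get $Z$, and put
\[Z(q)=\{u\in\PP_\alpha:(\Delta_u,\supp(u))\in Z\}.\]
Then $q\in Z(q)\in N$.

To see $(*)_0$, let $D\in N$ be dense in $\PP_0$, and let $q\in D$ with $a\in\Delta_q$. By elementarity there is $u\in D\cap Z(q)\cap N$, and $u$ is compatible with $q$ by Lemma \ref{reflect}(1).

\smallskip
\emph{Case 1: $\lambda=\omega$.} Here (2) follows from (1), since by (1) the condition $q$ forces that no ordinals are added to $N$. So let $\alpha>0$, let $D\in N$ be dense in $\PP_\alpha$, and let $a$ be full at $\alpha$ in $q\in D$. We need $u\in D\cap N$ compatible with $q$.

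Suppose first that $\supp(q)\cap N\subseteq\sigma$ for some $\sigma\in N\cap\alpha$. Let $G_\sigma$ be generic with $q|_\sigma\in G_\sigma$. By elementarity and $(*)_\sigma$ there is $u\in D\cap Z(q)\cap N$ with $u|_\sigma\in G_\sigma$. Take $r\in G_\sigma$ below both restrictions. Lemma \ref{amalg} applies to $u$, $q$ and $r$: clauses (a) and (c) are vacuous, and (b) holds by Lemma \ref{reflect}(3).

Otherwise, as supports are finite, $\alpha=\beta+1$ with $\beta\in\supp(q)\cap N$. Let $G_\beta$ be generic with $q|_\beta\in G_\beta$. Let $X\in N[G_\beta]$ be the set of values of the names $F_u(\beta)$, for $u\in D$ with $\beta\in\supp(u)$ and $u|_\beta\in G_\beta$. The value $y$ of $F_q(\beta)$ lies in $X$, and it is $N[G_\beta]$--generic by (A1). The conditions that extend a member of $X$ or are incompatible with all members of $X$ form a dense set in $N[G_\beta]$. Hence $y$ is compatible with a member of $X\cap N[G_\beta]$. By $(*)_\beta$, this member comes from some $u\in D\cap N$. Take $r\in G_\beta$ below $u|_\beta$ and $q|_\beta$ forcing that $F_u(\beta)$ and $F_q(\beta)$ are compatible, and apply Lemma \ref{amalg} with $\sigma=\beta$.

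\smallskip
\emph{Case 2: $\lambda>\omega$.} Here (1) follows from $(*)_0$, clause (2) for $\sigma=0$, and Lemma \ref{firm}(1). So we prove (2). Note that $N[G_\sigma]\cap V=N$, by $(*)_\sigma$. (If $\sigma=\alpha>0$, this is known once the case $\sigma=0$ has been treated.)

By (A1), for each $\beta\in N\cap[\sigma,\alpha)$ we can fix a $\PP_\beta$--name $\dot\tau_\beta$ for a strategy for II in the game for $\dot Q_\beta$ and $N[\dot G_\beta]$, forced by $q|_\beta$ to win all plays in which I opens in $\dot K^\beta_a$. Our strategy in $\PP_\alpha/G_\sigma$ runs these games coordinatewise. We will write $R_n=(\supp(s_n)\cap N)\setminus\sigma$ and $R_{-1}=\emptyset$. The game at $\beta$ starts in the first round $n(\beta)$ such that $\beta\in R_{n(\beta)}$.

Suppose I has played $r_n$. Player II first chooses $r'_n\leq r_n$ in $\PP_\alpha/G_\sigma$, together with names $\dot X_{n-1,\beta}\in N$ for $\beta\in R_{n-1}$, such that $r'_n|_\beta$ forces $\dot X_{n-1,\beta}$ to be the label played at $\beta$ in round $n-1$. By Lemma \ref{closed} such conditions are dense in $\PP_\alpha$ below $r_n$, so one of them is in $\PP_\alpha/G_\sigma$.

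Next, for each $\beta\in(\supp(r'_n)\cap N)\setminus\sigma$, she treats $F_{r'_n}(\beta)$ as a move of I in the game at $\beta$, and replaces it by a name for the reply of $\dot\tau_\beta$. If this is the first move at $\beta$, it lies in $\dot K^\beta_a$ by (P4). The result is a condition $s_n\leq r'_n$ with $s_n|_\sigma=r'_n|_\sigma$.

She plays $s_n$. Her label $Y_n$ is the set of $(u_0,\dots,u_n)\in\PP_\alpha^{\,n+1}$ such that $u_n\in Z(s_n)$ and, for all $\beta\in R_{n-1}$, the names $F_{u_k}(\beta)$ are defined for $n(\beta)\leq k<n$ and
\[u_n|_\beta\Vdash\langle F_{u_k}(\beta):n(\beta)\leq k<n\rangle\in\dot X_{n-1,\beta}.\]
This set is defined from fewer than $\lambda$ members of $N$, so $Y_n\in N$. Clearly $(s_0,\dots,s_n)\in Y_n$.

Suppose that a sequence $(u_n)_n$ of members of $(\PP_\alpha/G_\sigma)\cap N[G_\sigma]$ follows the labels. Then each $u_n$ is in $N$. By the closure of $\PP_\sigma$, the play and $(u_n)_n$ are in $V$, and some $r\in G_\sigma$ extends all $u_n|_\sigma$ and $s_n|_\sigma$. We check the hypotheses of Lemma \ref{amalg} for $(u_n)_n$ and $(s_n)_n$.

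Clause (a) holds by Lemma \ref{reflect}(2). If $\beta\in A\setminus B$, then $\beta\in\supp(u_n)\setminus\supp(s_n)$ for all large $n$. As the $\Delta_{s_n}$ increase, Lemma \ref{reflect}(3) gives (b). For (c), let $\beta\in A\cap B$, so that $\beta\in N$. Any condition below all $u_n|_\beta$ and $s_n|_\beta$ forces two things. First, $(F_{s_n}(\beta))_{n\geq n(\beta)}$ lists the moves of II in a play by $\dot\tau_\beta$. Second, $(F_{u_n}(\beta))_{n\geq n(\beta)}$ consists of members of $N[\dot G_\beta]$ and follows the labels of that play. So a common lower bound is forced to exist.

Lemma \ref{amalg} now gives a common extension $t$ with $t|_\sigma=r\in G_\sigma$. Hence II wins.
\end{proof}

\begin{lemma}\label{extend}
Let $N$ be suitable, $\sigma\leq\alpha\in N$ and $u\in\PP_\alpha\cap N$. Let $r\in\PP_\sigma$ extend $u|_\sigma$. Let $\mathcal B$ be a set of nodes full at $\sigma$ in $r$, and suppose $N\cap\Lambda$ is a member of $\mathcal B$ of least height. Then there is $t\leq u$ in $\PP_\alpha$, with $t|_\sigma=r$, in which all members of $\mathcal B$ are full at $\alpha$.
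\end{lemma}

\begin{proof}
Obtain $v\in\PP_\alpha$ from $r$ by replacing $w_r(b)$ with $b\cap\alpha$ for each $b\in\mathcal B$. Then $v|_\sigma=r$ and $\supp(v)\subseteq\sigma$. Also $w_v(b)\subseteq\sigma$ whenever $\delta_b<\delta_N$. Apply Lemma \ref{amalg} to $u$, $v$ and $r$.
\end{proof}

\begin{corollary}\label{preserve}
Each $\PP_\alpha$ is proper, has the $\lambda^{++}$--c.c., has size at most $\kappa$, and preserves all cofinalities.
\end{corollary}

\begin{proof}
Let $N,N'$ be suitable models of equal height containing $\alpha$, possibly with $N=N'$, and let $u\in\PP_\alpha\cap N$. The system $\Delta_u\cup\{N\cap\Lambda,N'\cap\Lambda\}$ is spaced. By Lemma \ref{extend} with $\sigma=0$, and Lemma \ref{master}, some extension of $u$ is generic for both models. So $\lambda^+$ is preserved, and Lemma \ref{cc} gives the chain condition. Together with ${<}\lambda$--closure, this shows that cofinalities are preserved. Properness follows from the existence of generic conditions if $\lambda=\omega$, and from closure otherwise. The bound on the size follows by induction, counting nice names and using $\kappa^{\lambda^+}=\kappa$.
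\end{proof}

\begin{lemma}\label{generic}
$\PP_{\beta+1}$ adds a filter on $\dot Q_\beta$ generic over $V[\dot G_\beta]$.
\end{lemma}

\begin{proof}
By (A2), applied to the weakest element $0$, densely many $p\in\PP_{\beta+1}$ have $\beta\in\supp(p)$. In such a $p$ we may replace $F_p(\beta)$ by a name for an extension of it in any given dense set. Hence the values of the $F_p(\beta)$, for $p\in G_{\beta+1}$, generate a generic filter.
\end{proof}

\subsection{Two kinds of admissible iterands}

The first lemma extends a reduction made in \cite{AM2} for $\lambda=\omega$.

\begin{lemma}\label{shrink}
Let $\beta\leq\kappa$. Suppose $\PP_\beta$ forces that $\dot Q\in\Gamma_\lambda$ and that $\dot X\subseteq\dot Q$ has size at most $\kappa$. Then there is an admissible iterand at $\beta$ whose poset is forced to be isomorphic to a suborder of $\dot Q$ which includes $\dot X$ and has the same compatibility relation as $\dot Q$.
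\end{lemma}

\begin{proof}
Work in $V[G_\beta]$, where $\kappa^{\lambda^+}=\kappa$ still holds. Let $\theta',z'$ witness $Q\in\Gamma_\lambda$. For a large $\chi$, take $M\prec H(\chi)$ of size $\kappa$, closed under $\lambda^+$--sequences, with $\Lambda\cup X\cup\{Q,\theta',z'\}\subseteq M$. Fix a bijection $e:\kappa\to M$ sending $0$ to the weakest element of $Q$. The poset of the iterand is $Q'=Q\cap M$, transported by $e^{-1}$. It is ${<}\lambda$--closed and computes compatibility correctly.

For a node $a$ let $M_a=e[a\cap\kappa]\cap H(\theta')$. If $M_a\prec H(\theta')$ is a model containing $Q$, let $K_a$ be the set of members of $Q'$ that are master conditions for $M_a$ in $Q$. Otherwise let $K_a=\emptyset$.

Back in $V$, fix a large $\theta_1$. Let $E_\beta$ consist of the sets $N\cap\Lambda$, for suitable $N\prec H(\theta_1)$ containing $\beta$ and names for all these objects. A model of a sufficiently larger $H(\theta)$ containing these parameters and $\theta_1$ also has its trace on $\Lambda$ in $E_\beta$, as we see by intersecting it with $H(\theta_1)$.

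Let $N$ be a model of either kind, and suppose $a=N\cap\Lambda$ is full at $\beta$ in a member of $G_\beta$. By Lemma \ref{master},
\[M_a=N[G_\beta]\cap M\cap H(\theta').\]
This is a model containing $Q$ and $z'$. It belongs to $M$, and $M_a\cap\lambda^{++}=a\cap\lambda^{++}$.

If $\lambda>\omega$, (A1) now follows from Lemma \ref{firm}(3). If $\lambda=\omega$, let $A\in N[G_\beta]$ be a maximal antichain of $Q'$. By Lemma \ref{cc}, $|A|\leq\aleph_1$, so $A\in M$. Hence $A$ is maximal in $Q$ and belongs to $M_a$. So $A\cap M_a$ is predense below each member of $K_a$, which gives (A1).

For (A2), note that $\mathcal B$ is spaced, so $\{M_b:b\in\mathcal B\}$ is stratified. Each member of $Q'\cap e[a\cap\kappa]$ lies in $M_a$, and so it has an extension in $Q$ which is a master condition for all the $M_b$. The family belongs to $M$, so such an extension exists in $Q'$.
\end{proof}

\begin{lemma}\label{tail}
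Let $\beta<\alpha\leq\Lambda$, and suppose $\PP_\alpha$ has been defined. There is an admissible iterand at $\beta$ whose poset is forced to be isomorphic to $\PP_\alpha/\dot G_\beta$.
\end{lemma}

\begin{proof}
Use an injection of $\PP_\alpha$ into $\kappa$, sending the weakest condition to $0$, to regard the quotient as a poset on a subset of $\kappa$. A decreasing sequence in the quotient of length less than $\lambda$ lies in $V$, and its restrictions to $\beta$ have a lower bound in $G_\beta$. So the quotient is ${<}\lambda$--closed, by Lemma \ref{closed}.

Fix a large $\theta_1$. Take as nodes the sets $N\cap\Lambda$, where $N\prec H(\theta_1)$ is suitable for the iteration up to $\alpha$ and contains $\alpha$, $\beta$ and the injection. For such a node $a$, let $\dot K_a$ name the set of conditions of the quotient in which $a$ is full at $\alpha$. As before, models of sufficiently larger $H(\theta)$ containing these parameters and $\theta_1$ give nodes of this form. So (A1) is Lemma \ref{master}(2).

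For (A2), let $p\in G_\beta$, $\mathcal B$ and $a=N\cap\Lambda$ be given. A condition $u$ of the quotient with code in $a$ belongs to $N$. Choose $r\in G_\beta$ below $p$ and $u|_\beta$, and apply Lemma \ref{extend}.
\end{proof}

\section{Proving Theorem \ref{main}}\label{proof}

We first add the functions $f_\beta$ in the usual way. A condition is a function $g:A\times\gamma\to\lambda$, where $A\in[\Lambda]^{\leq\lambda}$ and $\gamma<\lambda^+$. An extension of $g$ is a condition $g'\supseteq g$, with domain $A'\times\gamma'$, such that $g'(\cdot,\xi)$ is injective on $A$ for all $\xi\in[\gamma,\gamma')$.

This poset is ${<}\lambda^+$--closed and has size $\kappa$. Two conditions with the same $\gamma$ that agree on their common domain are compatible. So the poset has the $\lambda^{++}$--c.c., by $2^\lambda=\lambda^+$ and the $\Delta$--system lemma. It adds the required functions and preserves each equation $\kappa^\mu=\kappa$. Properness, closure, the chain condition and preservation of cofinalities all pass to two-step iterations. We may therefore assume that the $f_\beta$ exist in $V$. This is our only use of $2^\lambda=\lambda^+$.

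Call a cardinal $\mu$ \emph{relevant} if $\mu\geq\lambda^+$ and $\kappa^\mu=\kappa$. Then $\mu<\cf(\kappa)$. A \emph{problem} is a preorder on an ordinal at most $\mu$, together with $\mu$ subsets of it, for some relevant $\mu$. A \emph{solution} is a downward directed subset meeting all these sets. A solution remains one in any outer model.

We build an iteration of length $\kappa$. For each $\beta<\kappa$, Corollary \ref{preserve} shows that there are at most $\kappa$ pairs $(p,\dot\pi)$ with $p\in\PP_\beta$ and $\dot\pi$ a nice $\PP_\beta$--name for a problem. By the usual bookkeeping, we arrange that each such pair is considered at some stage $\beta'\geq\beta$, and that at $\kappa$ many stages no pair is considered.

Suppose $(p,\dot\pi)$ is considered at stage $\beta$. If there is an admissible iterand at $\beta$ whose poset $\dot Q$ satisfies
\begin{equation}\label{rule}
p\Vdash_{\PP_\beta}\text{``$\dot Q$ forces that $\dot\pi$ has a solution'',}
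\end{equation}
we use one. If there is none, or if no pair is considered, we use $\mathrm{Add}(\lambda,1)$. This poset is in $\Gamma_\lambda$, by the c.c.c.\ if $\lambda=\omega$ and by Lemma \ref{firm}(2) otherwise. So it gives an admissible iterand, by Lemma \ref{shrink}.

By Lemma \ref{closed} and Corollary \ref{preserve}, $\PP_\kappa$ has the closure, chain condition and preservation properties in the theorem. It forces $2^\lambda\geq\kappa$ by Lemma \ref{generic}, and $2^\lambda\leq\kappa$ by counting names. It remains to prove the following.

\begin{lemma}
$\PP_\kappa$ forces $\FA_\mu(\Gamma_\lambda)$ for every relevant $\mu$.
\end{lemma}

\begin{proof}
Suppose $p$ forces that $\dot Q\in\Gamma_\lambda$ and that $\dot D_i$ is dense in $\dot Q$ for $i<\mu$. Making these objects trivial away from $p$, we may assume that the weakest condition forces this.

In the extension, Lemma \ref{cc} lets us choose $X\subseteq Q$ of size at most $\mu$ which includes
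\begin{itemize}
\item for each $i<\mu$, a maximal antichain contained in $D_i$, and
\item for all $x,y\in X$, a maximal antichain in the set of common extensions of $x$ and $y$.
\end{itemize}
Up to isomorphism, $X$ and the sets $X\cap D_i$ form a problem $\pi$. Any solution of $\pi$ generates a filter on $Q$ meeting every $D_i$. Let $\dot\pi$ be a nice name for $\pi$. We have $\PP_\kappa=\bigcup_{\beta<\kappa}\PP_\beta$ and $\mu<\cf(\kappa)$. So by the chain condition, $(p,\dot\pi)$ is considered at some stage $\beta<\kappa$.

Now extend the iteration by one step, using at stage $\kappa$ the iterand given by Lemma \ref{shrink} for $\dot Q$ and $\dot X$. A generic filter for this iterand meets $X$ in a solution of $\pi$, because the antichains chosen above remain maximal. Thus $\PP_{\kappa+1}$ forces that $\dot\pi$ has a solution.

By Lemma \ref{tail}, $\PP_{\kappa+1}/\dot G_\beta$ gives an admissible iterand at $\beta$, and this iterand satisfies \eqref{rule}. Admissibility at $\beta$ depends only on the iterand and on $\PP_\beta$. So the search made at stage $\beta$ was successful, and the iterand actually chosen there satisfies \eqref{rule}. By Lemma \ref{generic}, $p$ forces that $\dot\pi$ has a solution already in $V[\dot G_{\beta+1}]$.
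\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Applications: $\FA_\mu(\Gamma_\lambda)$ and the club filter on $\lambda^+$}\label{applications}

Applications with $\lambda=\omega$ can be found in \cite{AM,AM2,AT}, so assume from now on that $\lambda>\omega$. Call a ${<}\lambda$--closed poset \emph{firmly proper} if it satisfies Definition \ref{class} for families consisting of a single model. The next proof adapts a reflection argument used in \cite{ACKW} for strongly proper posets.

\begin{proposition}\label{single}
$\FA_{\lambda^+}(\Gamma_\lambda)$ implies $\FA_{\lambda^+}$ for all firmly proper posets.
\end{proposition}

\begin{proof}
Let $\theta,z$ witness that $Q$ is firmly proper, and let $\vec D$ be a sequence of $\lambda^+$ dense sets. For a large $\chi$, build a continuous $\in$--chain $(M_i)_{i<\lambda^+}$ of elementary submodels of $H(\chi)$ of size $\lambda$, containing $Q,\theta,z,\vec D$, such that $M_0$ and all $M_{i+1}$ are models. Then $M_i$ is also a model when $\cf(i)=\lambda$. The union $M$ is closed under sequences of length less than $\lambda$. So $Q\cap M$ is ${<}\lambda$--closed, and the members of $\vec D$ restrict to dense subsets of it. It suffices to show that $Q\cap M\in\Gamma_\lambda$.

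If a model $N$ contains the chain, then $N\cap M=M_{\delta_N}$. Given fewer than $\lambda$ such models, list their heights increasingly as $(\delta_j)_j$, and let $x\in Q\cap M_{\delta_0}$. We choose a decreasing sequence of conditions $x_j\in M_{\delta_j+1}$ below $x$, with $x_j$ firm over $M_{\delta_j}\cap H(\theta)$. This is possible because at step $j$ the earlier conditions have a lower bound in $M_{\delta_j}$. By Lemma \ref{firm}(3), any lower bound of the $x_j$ in $M$ is firm, in $Q\cap M$, over each of the given models.
\end{proof}

Recall that $q$ is \emph{strongly generic} for $N$ if every $r\leq q$ has a \emph{reduct} in $N$, that is, a condition $\bar r\in N$ all of whose extensions in $N$ are compatible with $r$. A poset is \emph{strongly proper} if, for all models $N$ containing some fixed parameter, each condition in $N$ has an extension strongly generic for $N$. Let $S=\{\delta<\lambda^+:\cf(\delta)=\lambda\}$.

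\begin{corollary}
Let $\mu\geq\lambda^+$. Then $\FA_\mu(\Gamma_\lambda)$ implies:
\begin{enumerate}
\item $\FA_\mu$ for ${<}\lambda$--closed, well-met posets that are unions of $\lambda$ linked sets;
\item $\FA_{\lambda^+}$ for ${<}\lambda$--closed, well-met, strongly proper posets;
\item for any $\mu$ subsets of $\lambda^+$ of size $\lambda$, there is a club of $\lambda^+$ including none of them.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Every condition is firm over any model containing the sequence of linked sets, by Lemma \ref{firm}(2).

(2) A condition $r$ is compatible with its reduct $\bar r$. Taking $s=r\wedge\bar r$ and $X=\{x:x\leq\bar r\}$ in Lemma \ref{firm}(2), we see that strongly generic conditions are firm. Now apply Proposition \ref{single}.

(3) Let $Q_0$ consist of the pairs $(c,J)$, where $c\subseteq S$, $J$ is a set of intervals $(\xi,\eta]\subseteq\lambda^+$ disjoint from $c$, and $|c|,|J|<\lambda$. Order $Q_0$ by reverse inclusion. It is ${<}\lambda$--closed and well-met.

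If $\delta_N\in c$, then $(c,J)$ is strongly generic for $N$, since the part of any extension below $\delta_N$ is a reduct. If a condition lies in a model of least height in a given family, we may add all the heights of the family to $c$. So $Q_0\in\Gamma_\lambda$.

The closure of $c$ has size less than $\lambda$. Hence, given a set of size $\lambda$, densely many conditions put one of its points into an interval of $J$. Take a filter meeting these dense sets and making the union of the sets $c$ unbounded. The closure of that union is the required club.
\end{proof}

Finally, we show that firmness cannot be weakened to genericity. We use the following consequence of a club guessing theorem of Shelah \cite[\S3]{Sh2} (see also \cite{A}).

\begin{theorem}[Shelah]\label{guess}
If $\lambda$ is regular and uncountable, then there are $S'\subseteq S$ and sets $A_\delta\subseteq S\cap\delta$, for $\delta\in S'$, each cofinal in $\delta$ and of order type $\lambda$, such that every club of $\lambda^+$ meets some $A_\delta$ cofinally in $\delta$.
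\end{theorem}

\begin{proof}[Proof of Theorem \ref{false}]
Fix sets $A_\delta$ as in Theorem \ref{guess}. Let $Q$ consist of the triples $(c,J,B)$, where $(c,J)\in Q_0$ and $B$ is a set of fewer than $\lambda$ pairs $(\varepsilon,\xi)$ such that $\xi<\varepsilon\in S'$ and $c\cap A_\varepsilon\subseteq\xi$. Order $Q$ by reverse inclusion. It has size $\lambda^+$, and it is ${<}\lambda$--closed and well-met, with unions as greatest lower bounds.

As with $Q_0$, we can add the heights of fewer than $\lambda$ models to any condition lying in one of least height. So it suffices to prove the following: if $N$ is a model containing $Q$, $D\in N$ is dense, $r=(c,J,B)\in D$ and $\delta=\delta_N\in c$, then $r$ is compatible with a member of $D\cap N$.

Choose $\gamma<\delta$ above all ordinals below $\delta$ that occur in $r$. Choose it also above $A_\varepsilon\cap\delta$ for every $(\varepsilon,\xi)\in B$ with $\varepsilon>\delta$; these sets have size less than $\lambda$. For each $\zeta\in[\gamma,\delta)$, the condition $r$ witnesses that some $(c',J',B')\in D$ has $c'\cap\zeta=c\cap\gamma$. By elementarity this holds for all $\zeta\in[\gamma,\lambda^+)$. So $N$ contains a sequence of conditions $r_i=(c_i,J_i,B_i)\in D$, for $i<\lambda$, such that $c_i\cap\gamma=c\cap\gamma$ and the sets $c_i\setminus\gamma$ are pairwise disjoint.

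The union of the $c_i$ is bounded in $\delta$. Hence, if $\delta\in S'$, fewer than $\lambda$ of the sets $c_i\setminus\gamma$ meet $A_\delta$. Fix $i$ for which this does not happen; if $\delta\notin S'$, fix any $i$.

We claim that the union of $r$ and $r_i$ is a condition. Every interval of $J$ lies below $\gamma$ or above $\delta$, since it omits $\delta$. So the points of $c_i\setminus\gamma$ avoid these intervals. They also avoid every $A_\varepsilon$ mentioned in $B$, by the choice of $\gamma$ and $i$. Conversely, the points of $c$ below $\delta$ belong to $c_i$, and the remaining points of $c$ lie above all ordinals occurring in $r_i$. This proves the claim, so $Q$ has the generic conditions required by the theorem.

The following requirements define $\lambda^+$ dense subsets of $Q$:
\begin{itemize}
\item for $\zeta<\lambda^+$, the set $c$ has a point above $\zeta$;
\item for $\eta\in S$, either $\eta\in c$ or $\eta$ lies in an interval of $J$;
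\item for $\varepsilon\in S'$, some pair $(\varepsilon,\xi)$ belongs to $B$.
\end{itemize}
Suppose a filter meets all of them. Let $c^*$ be the union of the first components of its members, and let $C$ be the closure of $c^*$ in $\lambda^+$. Then $C$ is a club and $C\cap S=c^*$. So $C\cap A_\varepsilon$ is bounded in $\varepsilon$ for every $\varepsilon\in S'$, contradicting Theorem \ref{guess}.
\end{proof}

\end{document}
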